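\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bh}{\widehat B}
\newcommand{\Rh}{\widehat R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fin}{Fin}

\title{\sc Reflexive Modules of Cardinality $\aleph_1$\\ and the Specker--Eda Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

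\begin{document}
\maketitle

\begin{abstract}
G\"obel and Shelah proved under CH that there are $2^{\aleph_1}$ reflexive $R$-modules $G$ of cardinality $\aleph_1$ with $G\not\cong G\oplus R$. They asked whether this theorem holds in every model of ZFC. We determine the models in which it holds: it is equivalent to $\se=\aleph_1$, where $\se=\min\{\mathfrak e,\bb\}$ is the Specker--Eda number. So it is independent of ZFC, and it follows from each of $\bb=\aleph_1$ and $\mathrm{cov}(\mathcal M)=\aleph_1$, whatever the size of the continuum.

The construction works over every countable domain which is not a field. The modules are self-dual, and they form a rigid system modulo maps of finite rank. We also show, relative to a measurable cardinal, that the theorem on self-dual modules does not extend to larger values of $\se$.
\end{abstract}

\section{Introduction}

Throughout, $R$ is a countable commutative domain which is not a field, and $K$ is its field of fractions. Fix non-zero elements $p_0\mid p_1\mid\cdots$ such that every non-zero element of $R$ divides some $p_m$. The completion $\Bh=\varprojlim B/p_mB$ of a free module $B$ is torsion-free, and
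\begin{equation}\label{pure}
B\cap q\Bh=qB,\qquad \Bh=B+q\Bh\qquad(0\ne q\in R).
\end{equation}
A submodule $G\subseteq\Bh$ is \emph{dense} if $\Bh=G+q\Bh$ for all $q\neq0$.

We write $G^*=\Hom(G,R)$. A module $G$ is \emph{torsionless} if the evaluation map $G\to G^{**}$ is injective, and \emph{reflexive} if this map is bijective. Dual modules are torsionless. By $\Fin G$ we denote the ideal of endomorphisms with image of finite rank.

Eklof and Mekler \cite[p.~455, Problem 12]{EM} asked whether $A\cong A\oplus\Z$ for every dual group $A$ of infinite rank. The Main Theorem of G\"obel and Shelah \cite{GS2} gives a strong negative answer under CH:
\begin{itemize}
\item[$(*)_R$] \emph{There are $2^{\aleph_1}$ pairwise non-isomorphic reflexive $R$-modules $G$ of cardinality $\aleph_1$ with $G\not\cong G\oplus R$.}
\end{itemize}
They asked whether CH can be dropped. Our aim is to find the exact hypothesis for $(*)_R$.

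A \emph{slalom} consists of an infinite set $D\subseteq\omega$ and sets $S(n)$ with at most $n$ elements $(n\in D)$. It \emph{captures} a family $W\subseteq\omega^\omega$ if each $g\in W$ satisfies $g(n)\in S(n)$ for almost all $n\in D$. Let $\se$ be the least size of a family which no slalom captures. By Brendle and Shelah \cite[Theorem B, Lemma 2.5]{BS}, this is the \emph{Specker--Eda number} of Blass \cite{Bl}, and it is the minimum of the evasion number $\mathfrak e$ and the unbounding number $\bb$. One has
\[
\aleph_1\le\se\le\min\{\bb,\mathrm{cov}(\mathcal M)\},
\]
and Martin's axiom implies $\se=2^{\aleph_0}$; see \cite{Bl,BS}.

\begin{mtheorem}\label{main}
{\rm(a)} If $\se=\aleph_1$, then there is a family of $2^{\aleph_1}$ reflexive $R$-modules of cardinality $\aleph_1$ such that every member $G$ satisfies
\[
G\cong G^*,\qquad \End G=R\oplus\Fin G,\qquad G\not\cong G\oplus R,
\]
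and every homomorphism between different members has finite rank.

{\rm(b)} If $\se>\aleph_1$ and $R$ is a principal ideal domain, then $G\cong G\oplus R$ for every torsionless $R$-module $G$ of cardinality $\aleph_1$.
\end{mtheorem}

\begin{corollary}
For a principal ideal domain $R$ as above, $(*)_R$ is equivalent to $\se=\aleph_1$. So is the existence of a single dual module $G$ of cardinality $\aleph_1$ with $G\not\cong G\oplus R$.
\end{corollary}

Thus $(*)_\Z$ fails under MA $+\,\neg$CH. It holds after adding uncountably many Cohen reals or random reals to any ground model.

Under CH one can list the unwanted homomorphisms and remove them one at a time. When the continuum is large, $\aleph_1$ steps do not suffice for this. We construct instead elements $z_\alpha$ $(\alpha<\omega_1)$ of a complete module with an alternating form, such that any bounded linear map which is constant on uncountably many $z_\alpha$ is a finite combination of the maps $\la z_\beta,\ \ra$. As $R$ is countable, this applies to all dual maps at once. The approximations to $z_\alpha$ depend only on finite types of $\alpha$, defined in Section 2. The hypothesis $\se=\aleph_1$ makes every uncountable set of ordinals split into many types. In Sections 3 and 4 this splitting is turned into linear equations for dual maps, and Section 5 proves the Main Theorem.

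One might expect a self-dual example of cardinality $\se$ in every model of ZFC. Section 6 shows that $\aleph_1$ is special here.

\begin{theorem}\label{large}
If a measurable cardinal is consistent with ZFC, then so is the following: $\aleph_1<\se<2^{\aleph_0}$, and over countable principal ideal domains $R$ every reflexive module $G$ of infinite rank with $|G|,|G^*|<2^{\aleph_0}$ satisfies $G\cong G\oplus R$.
\end{theorem}

Some remarks on earlier work are in order. G\"obel and Shelah found their first examples under $\diamondsuit_{\aleph_1}$ \cite{GS1}, and later examples under CH \cite{GS2} and under Martin's axiom \cite{GS3}. The last ones have cardinality $2^{\aleph_0}$, so they do not give $(*)_\Z$ when CH fails. From these papers we take the idea of controlling a module and its dual by a bilinear form on a completion.

Part (b) of the Main Theorem is essentially known. For $R=\Z$ it follows from Blass's work on self-binding groups \cite[Section 3]{Bl} together with \cite{BS}. The new part is (a). Passing to sparse coordinates, as in \eqref{sparse}, is a device also used in \cite[Section 2]{BS}. Coherent finite sets as in Lemma \ref{F}, and the use of an unbounded family in Lemma \ref{split}, are standard tools on $\omega_1$; compare \cite{To}. The forcing in Section 6 adapts Shelah's ultrapower method \cite{Sh}.

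\section{Finite types of countable ordinals}

In Sections 2--4 we assume $\se=\aleph_1$. The size of a finite set $F$ is written $\#F$.

\begin{lemma}\label{F}
There are finite sets $F_{\alpha,m}\subseteq\alpha$ $(\alpha<\omega_1,\ m<\omega)$ such that
\begin{enumerate}
\item $F_{\alpha,m}\subseteq F_{\alpha,m+1}$ and $\bigcup_mF_{\alpha,m}=\alpha$;
\item $F_{\beta,m}=F_{\alpha,m}\cap\beta$ for $\beta\in F_{\alpha,m}$;
\item $\#F_{\alpha,m}\le m$, and $m-\#F_{\alpha,m}\to\infty$ as $m\to\infty$;
\item $F_{n,m}=\emptyset$ if $n<\omega$ and $m\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $n$ and $m>n+1$ put $F_{n,m}=n$. For infinite $\alpha$ choose $\beta_0\le\beta_1\le\cdots$ with $\alpha=\bigcup_i(\beta_i+1)$. By induction there are $m_0<m_1<\cdots$ such that for $m\ge m_i$ we have $\#F_{\beta_i,m}<m-i$ and, if $i>0$, also $\beta_{i-1}\in F_{\beta_i,m}\cup\{\beta_i\}$. Put $F_{\alpha,m}=\emptyset$ for $m<m_0$, and $F_{\alpha,m}=F_{\beta_i,m}\cup\{\beta_i\}$ for $m_i\le m<m_{i+1}$. Then (i)--(iii) follow from the same properties of the $\beta_i$.
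\end{proof}

Next we choose sets $L_{\alpha,m}\subseteq F_{\alpha,m}$, increasing in $m$ with union $\alpha$, and numbers $w_\alpha(m)$. The following two cases are kept apart until the end of Section 4.

\medskip\noindent
{\bf Case I: $\bb>\aleph_1$.} Take a family $\{g_\alpha:\omega\le\alpha<\omega_1\}$ which no slalom captures. After finitely many changes in each $g_\alpha$, all $g_\alpha$ lie everywhere below one function. Put $L_{\alpha,m}=F_{\alpha,m}$. Let $w_\alpha(m)=0$ for finite $\alpha$ and $w_\alpha(m)=g_\alpha(n_m)$ otherwise, where $n_0<n_1<\cdots$ will be fixed in \eqref{sparse}.

\medskip\noindent
{\bf Case II: $\bb=\aleph_1$.} Take an unbounded $\le^*$-increasing sequence $g_\alpha$ $(\alpha<\omega_1)$. Each of its uncountable subfamilies is unbounded. Put $w_\alpha(m)=0$, and let the elements of $\alpha$ enter the sets $L_{\alpha,m}$ so slowly that
\begin{equation}\label{slow}
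m\le g_\alpha(n)\ \Longrightarrow\ \#L_{\alpha,m}\le n .
\end{equation}

For each limit ordinal $\delta>0$ we call $\delta$ and $\delta+1$ \emph{twins}. Twins serve only to produce many different modules.

\begin{definition}
The \emph{label} $\ell_\alpha(m)$ records $w_\alpha(m)$, the number $\#F_{\alpha,m+2}$, whether $\alpha$ is finite, and whether $\alpha=m$. The \emph{type} $\alpha[m]$ is the isomorphism type of the finite set $F_{\alpha,m}\cup\{\alpha\}$, equipped with its order, the twin relation, and, for each of its elements $\beta$,
\[
\text{the sets } F_{\beta,k},\ L_{\beta,k}\ \ (k\le m)\quad\text{and the labels }\ell_\beta(k)\ \ (k<m).
\]
Let $T_m=\{\alpha[m]:\alpha<\omega_1\}$, and let $T$ be the disjoint union of the $T_m$.
\end{definition}

Each $T_m$ is finite. Put
\[
d_m=\#T_m+2\sum_{k<m}\#T_k,\qquad N_m=(m+1)\cdot\#T_m\cdot2^{d_m}.
\]
In Case I these numbers depend only on $n_0,\dots,n_{m-1}$, so we can choose recursively
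\begin{equation}\label{sparse}
n_m\ge(m+2)N_m.
\end{equation}

The type $\alpha[m+1]$ determines $\alpha[m]$, which we call its \emph{parent}. So $T$ is a tree with finite levels. For an infinite branch $\eta$ we write $\eta[m]$ for its node in $T_m$. The node $s=\alpha[m]$ also determines the sets
\[
F(s)=\{\beta[m]:\beta\in F_{\alpha,m}\},\qquad L(s)=\{\beta[m]:\beta\in L_{\alpha,m}\},
\]
together with their order inherited from the ordinals.

\begin{observation}\label{sep}
The elements of $F_{\alpha,m}\cup\{\alpha\}$ have distinct types in $T_m$. If $m\ge2$, these types even have distinct parents.
\end{observation}

\begin{proof}
By Lemma \ref{F}(ii) the numbers $\#F_{\beta,m}$ are distinct for these $\beta$. This number is determined by $\beta[m]$, and for $m\ge2$ already by $\beta[m-1]$, through $\ell_\beta(m-2)$.
\end{proof}

In particular, distinct ordinals give distinct branches. We identify an ordinal with its branch.

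\begin{lemma}\label{split}
Let $A\subseteq\omega_1\setminus\omega$ be uncountable.
\begin{enumerate}
\item In Case I, $\#\{\alpha[m+1]:\alpha\in A\}>N_m$ for almost all $m$.
\item In Case II, there are branches $\xi$ and $\eta_1,\dots,\eta_k$ such that $L(\xi[m])$ is the list $\eta_1[m],\dots,\eta_k[m]$ for almost all $m$, and for infinitely many $m$ some $\alpha\in A$ satisfies $\alpha[m]=\xi[m]$ and $\alpha[m+1]\ne\xi[m+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose the inequality fails for infinitely many $m$. For these $m$ let
\[
S(n_m)=\{w_\beta(m):\beta\in F_{\alpha,m+1},\ \alpha\in A\}.
\]
Each node $\alpha[m+1]$ contributes at most $m+1$ values, so $\#S(n_m)\le n_m$. Every $\beta$ lies in $F_{\alpha,m+1}$ for some $\alpha\in A$ and almost all $m$. Hence this slalom captures all $g_\beta$, a contradiction.

(ii) There are $n$ and distinct $\alpha_i\in A$ with $g_{\alpha_i}(n)\to\infty$. Passing to a subsequence, we may assume that the branches $\alpha_i$ converge to a branch $\xi$ and differ from it. This gives the last assertion. By \eqref{slow}, the non-decreasing sequence $\#L(\xi[m])$ is bounded by $n$, so it is eventually equal to some $k$. From then on the $i$-th node of $L(\xi[m])$ is the parent of the $i$-th node of $L(\xi[m+1])$.
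\end{proof}

\section{Free modules with alternating form}

Since $R$ is not a field, it lies in a valuation ring of $K$ different from $K$. Write the valuation multiplicatively as $|\ |$, so $|r|\le1$ on $R$. We may assume $|p_0|<1$. The value group need not be archimedean, but $|p_m|$ is eventually below any given non-zero value. Let $\KK$ be the completion of the valued field $K$. The inclusion of $R$ extends to a ring homomorphism $\Rh\to\KK$ whose values have absolute value $\le1$. For $R=\Z$ one can take $\KK=\mathbb Q_p$.

Let $B$ be free on symbols $e_t,e'_t$ $(t\in T)$. Give $B$ the alternating form with $\la e_t,e'_t\ra=1=-\la e'_t,e_t\ra$ and all other pairs of basis elements orthogonal. It extends to a form $\Bh\times\Bh\to\Rh$. Let $C_m$ be spanned by the $e_t$ of level $<m$ and the $e'_t$ of level $\le m$. List the basis as $b_0,b_1,\dots$ so that $C_m$ is spanned by the $b_j$ with $j<d_m$. Choose $c_m\in C_m$ such that each $b_j$ occurs infinitely often among the $c_m$, and let $K=\{\zeta_m:m<\omega\}$.

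By induction on $m$ we define a non-zero multiple $\mu_m$ of $p_m$ and vectors
\[
z_s\in\mu_me_s+C_m\qquad(s\in T_m).
\]
We write $z_\alpha^m$ for $z_{\alpha[m]}$. Begin with $\mu_0=p_0$ and $z_s=\mu_0e_s$. The step from $m$ to $m+1$ has three parts.

\medskip\noindent
\emph{Test polynomials.} Let $s\in T_m$, and let $L(s)$ be the list $s_1,\dots,s_k$. For $J=\{j_0<\dots<j_k\}\subseteq d_m$ put
\[
a_{s,J}=\det\begin{pmatrix}
b_{j_0}&\cdots&b_{j_k}\\
\la z_{s_1},b_{j_0}\ra&\cdots&\la z_{s_1},b_{j_k}\ra\\
\vdots&&\vdots\\
\la z_{s_k},b_{j_0}\ra&\cdots&\la z_{s_k},b_{j_k}\ra
\end{pmatrix}\in C_m,
\]
expanded along the first row. This vector is orthogonal to $z_{s_1},\dots,z_{s_k}$. With $[J]=\sum_{j\in J}2^j$ let
\[
U_s(X)=\sum_Ja_{s,J}X^{[J]}.
\]
This polynomial has no constant term and has degree $<2^{d_m}$. It is non-zero, because the columns $e'_{s_1},\dots,e'_{s_k},e'_s$ give the coefficient $\pm\mu_m^ke'_s$.

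\medskip\noindent
\emph{Constants.} Choose a non-zero multiple $\pi_m$ of $\mu_m$ with $|\pi_m|<|r|$ for all non-zero coordinates $r$ of all $a_{s,J}$ $(s\in T_m)$. Let $x_t$ $(t\in T_{m+1})$ list the powers $\pi_m,\pi_m^2,\dots,\pi_m^{\#T_{m+1}}$ without repetition. Put
\[
\rho_m=\pi_m^{\,\#T_{m+1}\cdot2^{d_m}},\qquad\theta_m=\rho_m^{m+4},\qquad\mu_{m+1}=p_{m+1}\theta_m^{m+2},
\]
and $\varepsilon_s=\theta_m^{\,m+1-\#F(s)}$ for $s\in T_m$. Thus $\theta_m\mid\varepsilon_s$ and $\varepsilon_s\theta_m\mid\mu_{m+1}$, and
\begin{equation}\label{lower}
\varepsilon_s\theta_m\mid\varepsilon_\sigma\qquad\text{for }\sigma\in F(s).
\end{equation}
Finally choose $\nu_m\in\{0,\mu_{m+1}\}$ with $|\nu_0+\dots+\nu_m-\zeta_m|\ge|\mu_{m+1}|$.

\medskip\noindent
\emph{Vectors.} For $s=\alpha[m]$ and $t=\alpha[m+1]$ let
\[
u_t=\begin{cases}U_s(x_t)&\text{if $\alpha$ is infinite,}\\ c_m&\text{if }\alpha=m,\\0&\text{otherwise,}\end{cases}
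\qquad v_\alpha=\varepsilon_su_t .
\]
Then $v_\alpha\in C_m$ is orthogonal to $z_\beta^m$ for all $\beta\in L_{\alpha,m}$; note that $L_{m,m}=\emptyset$. For these $\beta$ put
\[
y_{\alpha\beta}=\mu_m^{-1}\bigl(\la z_\alpha^m+v_\alpha,v_\beta\ra-\nu_{\alpha\beta}\bigr),
\]
where $\nu_{\alpha\beta}=\nu_m$ if $\alpha,\beta$ are twins and $\nu_{\alpha\beta}=0$ otherwise. By \eqref{lower}, $y_{\alpha\beta}\in\varepsilon_s\theta_m\mu_m^{-1}R$. Define
\begin{equation}\label{step}
z_t=z_s+v_\alpha+\sum_{\beta\in L_{\alpha,m}}y_{\alpha\beta}\,e'_{\beta[m]}+\mu_{m+1}e_t .
\end{equation}
All data on the right are determined by $t$, so $z_t$ is well defined. This completes the induction.

\medskip
For $\sigma\in T_m$ and $t\in T_m\cup T_{m+1}$ we read off
\begin{equation}\label{marker}
\la z_t,e'_\sigma\ra=\begin{cases}\mu_m&\text{if $\sigma$ is $t$ or the parent of $t$,}\\0&\text{otherwise.}\end{cases}
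\end{equation}
For every branch $\eta$ the limit $z_\eta=\lim_mz_{\eta[m]}\in\Bh$ exists. With $s=\eta[m]$ and $t=\eta[m+1]$ we have
\begin{equation}\label{approx}
z_\eta\equiv z_s+\varepsilon_su_t\pmod{\varepsilon_s\theta_m\mu_m^{-1}\Bh}.
\end{equation}
In particular $z_\eta\equiv z_s$ modulo $\varepsilon_s\Bh$, and hence modulo $\theta_m\Bh$.

\begin{lemma}\label{pair}
\begin{enumerate}
\item If $\alpha,\beta$ are not twins, then $\la z_\alpha,z_\beta\ra\in R$. If moreover $\beta\in L_{\alpha,m}$, this value is $\la z_\alpha^m,z_\beta^m\ra$.
\item If $\alpha,\beta$ are twins, then the image of $\la z_\alpha,z_\beta\ra$ in $\KK$ is not in $K$.
\item The module $G_0=\Bh\cap\sum_{n<\omega}Kz_n$ is dense in $\Bh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\in L_{\alpha,m}$ and compute $\la z_\alpha^{m+1},z_\beta^{m+1}\ra$ from \eqref{step}. The two summands of level $m+1$ contribute nothing. The vectors $e'_\sigma$ $(\sigma\in T_m)$ are orthogonal to $C_m$. By \eqref{marker} and Observation \ref{sep}, the only term of the two sums in \eqref{step} which contributes is $y_{\alpha\beta}e'_{\beta[m]}$. Hence
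\[
\la z_\alpha^{m+1},z_\beta^{m+1}\ra=\la z_\alpha^m+v_\alpha,z_\beta^m+v_\beta\ra-\mu_my_{\alpha\beta}=\la z_\alpha^m,z_\beta^m\ra+\nu_{\alpha\beta}.
\]
As the form is alternating, (i) follows. For twins the value lies in $R\pm\sum_m\nu_m$. Since $|\nu_k|<|\mu_{m+1}|$ for $k>m$, the sum differs from each $\zeta_m$ in $\KK$. This is (ii).

By Lemma \ref{F}(iv), the ordinals $n$ and $n+1$ have the same type $s\in T_n$. So \eqref{approx} shows that $\varepsilon_s^{-1}(z_n-z_{n+1})$ lies in $G_0$ and is congruent to $c_n$ modulo $\mu_n\Bh$. This gives (iii).
\end{proof}

\begin{lemma}\label{poly}
Let $P\in\KK[X]$ have degree $<2^{d_m}$, no constant term, and coefficients of absolute value $\le1$.
\begin{enumerate}
\item If the lowest non-zero coefficient $r$ satisfies $|r|>|\pi_m|$, then $|P(x_t)-P(x_{t'})|\ge|\rho_m|$ for all $t\ne t'$ in $T_{m+1}$.
\item If $|P(x_t)-P(x_{t'})|\le\gamma$ for all $t,t'$ in a set of $2^{d_m}$ nodes of $T_{m+1}$, then all coefficients of $P$ have absolute value $\le\gamma/|\rho_m|$.
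\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $rX^n$ be the lowest term, and say $|x_t|>|x_{t'}|$. Then $rx_t^n$ is strictly larger than every other term of the difference, and $|rx_t^n|\ge|\rho_m|$.

(ii) Fix one of the nodes $t'$ and apply Lagrange interpolation to $P-P(x_{t'})$. Each denominator is a product of $2^{d_m}-1$ differences of distinct $x_t$, so its absolute value is at least $|\rho_m|$.
\end{proof}

\section{Dual maps of the completion}

A \emph{functional} is an $R$-linear map $f:\Bh\to\KK$ with bounded image. It is continuous, so it is determined by its values on any dense submodule. Call $f$ \emph{integral} if $|f(x)|\le1$ for all $x$, and \emph{constant on} $A\subseteq\omega_1$ if $f(z_\alpha)$ is the same for all $\alpha\in A$. Each branch $\eta$ gives an integral functional $f_\eta$, the composite of $\la z_\eta,\ \ra$ with $\Rh\to\KK$.

An \emph{expansion} of $f$ is a finite or infinite sum $f=\sum_j\lambda_jf_{\eta_j}$ with distinct branches $\eta_j$ and non-zero $\lambda_j\in\KK$, where $|\lambda_0|\ge|\lambda_1|\ge\cdots$, and $\lambda_j\to0$ if the sum is infinite. By \eqref{marker} and \eqref{approx},
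\[
\Bigl|f(e'_\sigma)-\mu_m\sum_{\eta_j[m]=\sigma}\lambda_j\Bigr|\le|\theta_m\lambda_0|\qquad(\sigma\in T_m).
\]
Consequently, if exactly one $\eta_j$ with $|\lambda_j|=|\lambda_0|$ passes through $\sigma\in T_m$, then
\begin{equation}\label{lead}
|f(e'_\sigma)|=|\mu_m\lambda_0|.
\end{equation}
Such $\sigma$ exist for all large $m$. Hence the $f_\eta$ are linearly independent, and expansions are unique up to order.

Let $f$ be integral and $f(z_\eta)=f(z_{\eta'})$. Suppose $\eta[m]=\eta'[m]=s$, and that $t=\eta[m+1]$ and $t'=\eta'[m+1]$ are types of infinite ordinals. Then \eqref{approx} gives
\begin{equation}\label{test}
|P(x_t)-P(x_{t'})|\le|\theta_m/\mu_m|,\qquad\text{where }P(X)=\sum_Jf(a_{s,J})X^{[J]}.
\end{equation}

\begin{lemma}\label{local}
Let the integral functional $f$ be constant on a set of $2^{d_m}$ infinite ordinals which have the same type $s\in T_m$ and distinct types in $T_{m+1}$. Then
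\begin{equation}\label{near}
\Bigl|f(b)-\sum_{\sigma\in L(s)}\mu_m^{-1}f(e'_\sigma)\la z_\sigma,b\ra\Bigr|\le|\mu_m|^2\qquad(b\in C_m).
\end{equation}
In particular $|f(e'_\sigma)|\le|\mu_m|^2$ for $\sigma\in T_m\setminus L(s)$.
\end{lemma}

\begin{proof}
By \eqref{test} and Lemma \ref{poly}(ii), $|f(a_{s,J})|\le|\theta_m/(\mu_m\rho_m)|\le|\mu_m|^{m+2}$ for all $J$. We may assume that $b$ is a basis element. If $b=e'_\sigma$ with $\sigma\in L(s)$, the left side of \eqref{near} is $0$. Otherwise let $J$ index $b$ and the $e'_\sigma$ $(\sigma\in L(s))$. By \eqref{marker}, $f(a_{s,J})$ is $\pm\mu_m^{\#L(s)}$ times the expression in \eqref{near}, and $\#L(s)\le m$.
\end{proof}

\begin{lemma}\label{expand}
A functional $f$ which is constant on an uncountable set $A\subseteq\omega_1\setminus\omega$ has an expansion. In Case II it is a linear combination of $f_{\eta_1},\dots,f_{\eta_k}$, for branches as in Lemma \ref{split}(ii).
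\end{lemma}

\begin{proof}
After scaling, $f$ is integral.

\emph{Case I.} By Lemma \ref{split}(i) there is $m_0\ge2$ such that for each $m\ge m_0$ Lemma \ref{local} applies to some $s_m\in T_m$. Put $\Lambda_m=L(s_m)$, and $\lambda(\sigma)=f(e'_\sigma)/\mu_m$ for $\sigma\in T_m$. Let $m\ge m_0$ and $\sigma\in T_m$. By Observation \ref{sep}, $\sigma$ has at most one child in $\Lambda_{m+1}$. Applying \eqref{near} to $b=e'_\sigma$ at the levels $m$ and $m+1$, and using \eqref{marker}, we get
\begin{itemize}
\item[(a)] $|\lambda(\sigma)|\le|\mu_m|$ if $\sigma\notin\Lambda_m$;
\item[(b)] $|\lambda(\sigma)-\lambda(\tau)|\le|\mu_{m+1}|$ if $\sigma$ has a child $\tau\in\Lambda_{m+1}$;
\item[(c)] $|\lambda(\sigma)|\le|\mu_{m+1}|$ if it has no such child.
\end{itemize}
Let $\Theta_m$ be the set of branches $\eta$ with $\eta[k]\in\Lambda_k$ for all $k\ge m$. The map $\eta\mapsto\eta[m]$ embeds $\Theta_m$ into $\Lambda_m$. For $\eta\in\Theta_m$ the limit $\lambda_\eta=\lim_k\lambda(\eta[k])$ exists by (b), and $|\lambda_\eta-\lambda(\eta[m])|\le|\mu_m|$.

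If $\sigma\in\Lambda_m$ is not in the image of $\Theta_m$, then its chain of successors in the sets $\Lambda_k$ stops, so $|\lambda(\sigma)|\le|\mu_m|$ by (b) and (c). If $\eta\in\Theta_{m+1}\setminus\Theta_m$, then $|\lambda_\eta|\le|\mu_m|$ by (a) and (b). In particular $|\lambda_\eta|\le|\mu_{m_0}|^{-1}$ for all $\eta\in\bigcup_m\Theta_m$, and the sum $f'=\sum\lambda_\eta f_\eta$ over these $\eta$ converges. Inserting these estimates and \eqref{approx} in \eqref{near} gives $|f(b)-f'(b)|\le|\mu_m|$ for $b\in C_m$. As $m$ is arbitrary, $f=f'$.

\emph{Case II.} Take $\xi,\eta_1,\dots,\eta_k$ from Lemma \ref{split}(ii). By continuity, $f(z_\xi)=f(z_\alpha)$ for $\alpha\in A$. Consider the matrix whose rows list the values of $f,f_{\eta_1},\dots,f_{\eta_k}$ on $b_0,b_1,\dots$. Let $\Delta_J$ be its minor on a set $J$ of $k+1$ columns. For large $m$, \eqref{approx} gives
\[
|f(a_{\xi[m],J})-\Delta_J|\le|\theta_m|\qquad(J\subseteq d_m).
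\]
So for infinitely many $m$, the inequality \eqref{test} holds for $P=\sum_{J\subseteq d_m}\Delta_JX^{[J]}$ and two distinct nodes $t,t'$.

Suppose some $\Delta_J\ne0$. Then the lowest non-zero coefficient of $P$ is the same for all large $m$, and it is eventually larger than $|\pi_m|$ in absolute value. Lemma \ref{poly}(i) yields $|\rho_m|\le|\theta_m/\mu_m|$, which is false. Hence all $\Delta_J$ vanish. Since the $f_{\eta_i}$ are independent, $f$ lies in their span.
\end{proof}

It remains to exclude infinite expansions, and branches which are not ordinals.

\begin{definition}
Given an expansion $\sum_j\lambda_jf_{\eta_j}$, call the index $j$ \emph{exposed} at $(\alpha,m)$ if
\begin{enumerate}
\item every $\eta_i$ with $|\lambda_i|>|\lambda_j|$ is an ordinal in $F_{\alpha,m}$;
\item $\eta_j[m]\notin F(\alpha[m])$;
\item $\eta_i[m]\ne\eta_j[m]$ whenever $i\ne j$ and $|\lambda_i|=|\lambda_j|$.
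\end{enumerate}
\end{definition}

\begin{lemma}\label{expose}
Suppose the expansion is infinite or involves a branch which is not an ordinal. For each uncountable $A\subseteq\omega_1$ there are an uncountable $A'\subseteq A$ and an infinite $D\subseteq\omega$ such that some index is exposed at every pair in $A'\times D$.
\end{lemma}

\begin{proof}
Call a pair \emph{good} if some index is exposed at it. It suffices to find an infinite $D$ such that, for all large $\alpha$, the pair $(\alpha,m)$ is good for almost all $m\in D$. Indeed, uncountably many $\alpha\in A$ then have the same finite set of exceptions, which we remove from $D$.

If $D=\omega$ does not work, there is $\gamma$ such that $(\gamma,m)$ is not good for infinitely many $m\ge1$. Fix such an $m$. By hypothesis there is a least $j$ such that $\eta_j$ is not an ordinal in $F_{\gamma,m}$. Consider the finite set of branches
\[
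Z=F_{\gamma,m}\cup\{\eta_i:|\lambda_i|=|\lambda_j|\}.
\]
Two of its members have the same node in $T_m$, since otherwise $j$ would be exposed at $(\gamma,m)$. Let $m'>m$ be the first level at which all members of $Z$ have distinct nodes. Two of these nodes have the same parent.

Now suppose $F_{\gamma,m}\subseteq F_{\alpha,m'}$. By Observation \ref{sep}, one of these two nodes is not in $F(\alpha[m'])$. Its branch is not in $F_{\gamma,m}$, so it is some $\eta_i$ with $|\lambda_i|=|\lambda_j|$. This $i$ is exposed at $(\alpha,m')$.

The number $m'$ does not depend on $\alpha$. For each $\alpha>\gamma$ we have $F_{\gamma,m}\subseteq F_{\alpha,m}\subseteq F_{\alpha,m'}$ for almost all $m$. So the set $D$ of all the numbers $m'$ is as required.
\end{proof}

\begin{theorem}\label{luzin}
For every uncountable $A\subseteq\omega_1$ there is a finite set $Y\subseteq\omega_1$ such that every functional which is constant on $A$ lies in $\sum_{\beta\in Y}\KK f_\beta$.
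\end{theorem}

\begin{proof}
We may assume $A\cap\omega=\emptyset$. Let $f$ be constant on $A$, with expansion $\sum_j\lambda_jf_{\eta_j}$. We first show that this expansion is finite and that all $\eta_j$ are ordinals. Suppose not, and take $A'$ and $D$ from Lemma \ref{expose}. We may assume that no member of $A'$ is the twin of an $\eta_j$.

In Case II apply Lemmas \ref{split}(ii) and \ref{expand} to $A'$. By uniqueness of expansions, for all large $m$ every $\eta_j[m]$ lies in $L(\xi[m])\subseteq F(\xi[m])$. But $\xi[m]=\alpha[m]$ for some $\alpha\in A'$. So no index is exposed at $(\alpha,m)$, which is impossible for $m\in D$.

In Case I take a large $m\in D$. For each $\alpha\in A'$ choose an index $j$ exposed at $(\alpha,m)$, and let $n(\alpha)$ be the number of $i$ with $|\lambda_i|>|\lambda_j|$. Then $n(\alpha)\le m$. By Lemma \ref{split}(i) and the choice of $N_m$, there is a set $A''\subseteq A'$ of $2^{d_m}$ ordinals with the same type $s\in T_m$, the same value $n(\alpha)=n$, and distinct types in $T_{m+1}$. The branches $\eta_0,\dots,\eta_{n-1}$ are ordinals in $L_{\alpha,m}=F_{\alpha,m}$ for all $\alpha\in A''$. By Lemma \ref{pair}(i) their functionals are constant on $A''$. Hence so is the integral functional
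\[
f'=\lambda_n^{-1}\sum_{i\ge n}\lambda_if_{\eta_i}.
\]
Let $j$ be the index chosen for some $\alpha\in A''$, and $\sigma=\eta_j[m]$. Then $\sigma\notin L(s)$, so $|f'(e'_\sigma)|\le|\mu_m|^2$ by Lemma \ref{local}. On the other hand $|f'(e'_\sigma)|=|\mu_m|$ by \eqref{lead}. This contradiction proves the first assertion.

If no finite $Y$ works, choose functionals $h_n$ $(n<\omega)$, constant on $A$ and with coefficients of absolute value $\le1$, such that some $f_{\beta_n}$ occurs in $h_n$ with a coefficient $r_n\neq0$ but occurs in no earlier $h_k$. Choose non-zero scalars $q_n\to0$ with $|q_k|<|q_nr_n|$ for $k>n$. Then $\sum_nq_nh_n$ is constant on $A$, and its expansion involves every $f_{\beta_n}$. This contradicts the first assertion.
\end{proof}

\section{Proof of the Main Theorem}

Assume $\se=\aleph_1$. For a stationary set $E$ of limit ordinals in $\omega_1$, obtain $I_E$ from $\omega_1$ by deleting one ordinal from each pair of twins: delete $\delta+1$ if $\delta\in E$, and $\delta$ otherwise. Define
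\[
G_E=\Bh\cap\sum_{\alpha\in I_E}Kz_\alpha .
\]
The $z_\alpha$ are independent because the $f_\alpha$ are, so $G_E$ has rank and cardinality $\aleph_1$. It is dense since it contains $G_0$, and $G_E\cap q\Bh=qG_E$ for all $q\ne0$. By Lemma \ref{pair}(i) and \eqref{pure}, the form takes values in $R$ on $G_E$.

\begin{lemma}\label{dual}
Let $G=G_E$. The map $\Phi:G\to G^*$, $z\mapsto\la z,\ \ra$, is an isomorphism, and $G$ is reflexive.
\end{lemma}

\begin{proof}
By density $\Phi$ is injective. Let $h\in G^*$. As $G/qG=\Bh/q\Bh$ for all $q\neq0$, the map $h$ extends to $\Bh\to\Rh$ and gives a functional $f$. Since $R$ is countable, $f$ is constant on an uncountable subset of $I_E$. Theorem \ref{luzin} gives $f=\sum_{\beta\in Y}\lambda_\beta f_\beta$ with $Y$ finite and all $\lambda_\beta\ne0$.

The $f_\beta$ are independent on the dense module $G_0$. They take values in $R$ there, as finite ordinals have no twins, and so does $f$. By Cramer's rule, all $\lambda_\beta$ lie in $K$. If some $\beta\in Y$ were not in $I_E$, its twin $\beta'$ would be in $I_E$, and Lemma \ref{pair} would give $f(z_{\beta'})\notin K$. Thus $Y\subseteq I_E$.

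Clearing denominators, we have $qh=\Phi(z)$ with $z\in G$ and $q\ne0$. Write $z=b+qx$ with $b\in B$ and $x\in\Bh$. By density, $\la b,b_j\ra\in R\cap q\Rh=qR$ for all $j$, so $b\in qB$. Hence $z\in qG$, and $h$ is in the image of $\Phi$.

Finally, the evaluation map followed by the isomorphism $\Phi^*:G^{**}\to G^*$ equals $-\Phi$. So it is an isomorphism too.
\end{proof}

\begin{lemma}\label{upper}
Let $\varphi:G_E\to G_{E'}$ be a homomorphism. Then $\varphi(z_\delta)\in\sum_{\gamma\le\delta}Kz_\gamma$ for all but countably many $\delta\in E$.
\end{lemma}

\begin{proof}
Otherwise there are an uncountable $A\subseteq E$ and non-zero $q,r_0,\dots,r_l\in R$ such that
\[
q\varphi(z_\delta)=\sum_{i\le l}r_iz_{\gamma_i(\delta)}\qquad(\delta\in A),
\]
where $\gamma_0(\delta)<\dots<\gamma_l(\delta)$ and $\delta<\gamma_l(\delta)$. Thin out $A$ so that the $\gamma_l(\delta)$ are distinct. Thin it out again so that, for one $m_0$ with $|\mu_{m_0}|<|r_l|$, the ordinals $\delta,\gamma_0(\delta),\dots,\gamma_{l-1}(\delta)$ lie in $F_{\gamma_l(\delta),m_0}$, at positions independent of $\delta$.

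Since $T_{m_0}$ is finite, there are $\delta,\delta'\in A$ and $m\ge m_0$ such that $\gamma=\gamma_l(\delta)$ and $\gamma'=\gamma_l(\delta')$ have the same type $s\in T_m$ and different types $t,t'\in T_{m+1}$. The isomorphism witnessing $\gamma[m]=\gamma'[m]$ maps $F_{\gamma,m_0}$ onto $F_{\gamma',m_0}$. So it maps $\delta$ to $\delta'$ and $\gamma_i(\delta)$ to $\gamma_i(\delta')$, and corresponding ordinals have the same type in $F(s)$. By \eqref{lower} and \eqref{approx}, the differences $z_\delta-z_{\delta'}$ and $z_{\gamma_i(\delta)}-z_{\gamma_i(\delta')}$ $(i<l)$ are divisible by $\varepsilon_s\theta_m$ in $\Bh$. The first is then divisible by $\varepsilon_s\theta_m$ in $G_E$, and $\varphi$ preserves this. Therefore $r_l(z_\gamma-z_{\gamma'})\in\varepsilon_s\theta_m\Bh$, and \eqref{approx} gives
\[
r_l\bigl(U_s(x_t)-U_s(x_{t'})\bigr)\in\theta_m\mu_m^{-1}\Bh .
\]
Apply Lemma \ref{poly}(i) to a non-zero coordinate of $U_s$, as the choice of $\pi_m$ permits. We get $|r_l\rho_m|\le|\theta_m/\mu_m|\le|\rho_m|^3$. This contradicts $|r_l|>|\mu_m|\ge|\rho_m|$.
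\end{proof}

\begin{lemma}\label{rigid}
If $E\setminus E'$ is stationary, then every homomorphism $G_E\to G_{E'}$ has finite rank. Moreover $\End G_E=R\oplus\Fin G_E$.
\end{lemma}

\begin{proof}
Let $\varphi:G_E\to G_{E'}$, where $E\setminus E'$ is stationary or $E=E'$. By Lemma \ref{upper} and Fodor's lemma, there are a stationary $A\subseteq E$, elements $a,q\in R$ with $q\ne0$, and a fixed $y$ such that
\[
q\varphi(z_\delta)=az_\delta+y\qquad(\delta\in A).
\]
In the first case we take $A\subseteq E\setminus E'$, and then $a=0$. So in both cases $\psi=q\varphi-a$ maps $G_E$ to $G_{E'}$, and it is constant on the $z_\delta$ with $\delta\in A$.

Take $Y$ for $A$ from Theorem \ref{luzin}. For $x\in G_{E'}$, Lemma \ref{dual} gives $\la x,\psi(\ )\ra=\Phi(x')$ with $x'\in G_E$. The associated functional is constant on $A$, so $x'$ is a combination of the $z_\beta$ with $\beta\in Y\cap I_E$. Hence $\psi$ vanishes on the common kernel of these finitely many maps $\Phi(z_\beta)$, and $\psi$ has finite rank. This settles the first case.

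Let $E=E'$ and $G=G_E$. We must show $q\mid a$. Take a maximal independent set $y_1,\dots,y_n$ in $\psi(G)$, and $x_1,\dots,x_n\in G$ with $q'=\det\la x_i,y_j\ra\ne0$. By Cramer's rule, $q'\psi(G)\subseteq\sum_iRy_i$. Choose a basis element $b$ such that the $b$-coordinates of all $y_i$ lie in $qq'\Rh$, and choose $x\in G\cap(b+q\Bh)$. The $b$-coordinate of $\psi(x)$ lies in $q\Rh$ and is congruent to $-a$ modulo $q$. So $a\in qR$ and $\varphi\in R+\Fin G$. The sum is direct because $G$ has infinite rank.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(a)]
Take disjoint stationary sets $S_{i,0},S_{i,1}$ $(i<\omega_1)$ of limit ordinals. The sets $\bigcup_iS_{i,\chi(i)}$, for $\chi:\omega_1\to2$, are $2^{\aleph_1}$ sets $E$ with pairwise stationary differences. In view of Lemmas \ref{dual} and \ref{rigid}, it remains to show $G\not\cong G\oplus R$ for $G=G_E$.

Such an isomorphism would give an injective endomorphism $\varphi$ with cokernel $R$. Write $\varphi=r+\psi$ with $r\in R$ and $\psi\in\Fin G$, and pass to $V=K\otimes G$. Since $\varphi$ is injective, $r\ne0$. Now $\varphi$ maps the finite-dimensional space $\psi(V)$ injectively into itself, hence onto itself, and it acts as $r$ on $V/\psi(V)$. So $\varphi(V)=V$, whereas its cokernel should be $K$.
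\end{proof}

The last lemma of this section needs no set-theoretic hypothesis.

\begin{lemma}\label{small}
Let $R$ be a countable principal ideal domain and let $h_0,h_1,\ldots\in G^*$ be linearly independent. If the image of $(h_i)_i:G\to R^\omega$ has cardinality $<\se$, then $G$ has a free summand of infinite rank. In particular $G\cong G\oplus R$.
\end{lemma}

\begin{proof}
Split $\omega$ into sets $J_n$ of size $n+1$. Each $R^{J_n}$ is countable. So there are an infinite $D$ and sets $S(n)\subseteq R^{J_n}$ of size $\le n$ such that, for each $x\in G$, we have $(h_i(x))_{i\in J_n}\in S(n)$ for almost all $n\in D$. Choose a non-zero vector $(r_i)_{i\in J_n}$ orthogonal to $S(n)$, and put $h'_n=\sum_{i\in J_n}r_ih_i$. These maps are independent and define a homomorphism $G\to R^{(D)}$. Its image is free of infinite rank, so it splits off.
\end{proof}

A torsionless module of infinite rank has infinitely many independent dual maps. Hence Lemma \ref{small} proves Main Theorem \ref{main}(b).

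\section{Larger values of the Specker--Eda number}

\begin{proof}[Proof of Theorem \ref{large}]
Assume GCH, and let $\mathcal U$ be a non-principal $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$. If $\BB$ is a complete ccc Boolean algebra, then $\kappa$-completeness shows that $\BB^\kappa/\mathcal U$ is ccc and that its countable suprema are computed coordinatewise. So it is complete and contains $\BB$ as a complete subalgebra. Any $\BB$-names $\dot x_i$ $(i<\kappa)$ for natural numbers have an \emph{average} $\dot x$, defined by
\[
\|\dot x=n\|=\bigl[\,\|\dot x_i=n\|:i<\kappa\,\bigr]_{\mathcal U}.
\]
Every name for a real in the ultrapower is an average of names for reals. Boolean values of countable Boolean combinations of such statements are computed coordinatewise.

We build a chain of complete ccc algebras $\BB_\xi$ $(\xi\le\kappa^{++})$, each a complete subalgebra of the later ones, taking direct limits at limit stages. Let $\BB_0$ have size $\kappa^+$ and add an unbounded $\le^*$-increasing sequence $g_\alpha$ $(\alpha<\kappa^+)$ of increasing functions, for instance by iterated Hechler forcing. For even $\xi$ put $\BB_{\xi+1}=\BB_\xi^\kappa/\mathcal U$.

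For odd $\xi$ add a slalom capturing a family $W$ of at most $\kappa$ functions, given by bookkeeping. Conditions are pairs consisting of a finite part of a slalom and a finite set $W_0\subseteq W$; extensions must put $g(n)$ into $S(n)$ for all new $n\in D$ and all $g\in W_0$. This forcing is $\sigma$-centered and has size $\le\kappa$. All $\BB_\xi$ with $\xi<\kappa^{++}$ have size $\kappa^+$. So we can arrange that $2^{\aleph_0}=\kappa^{++}$ and $\se>\kappa$ in the final model.

The sequence $(g_\alpha)$ stays unbounded. At odd steps this holds because the forcing has size $<\kappa^+$. At limit steps it follows from the preservation theorem for finite support ccc iterations: a countably directed family of increasing functions which is unbounded at all earlier stages is unbounded at the limit \cite[Lemma 6.5.7]{BJ}. At an ultrapower step let $\dot x$ be the average of $\dot x_i$ $(i<\kappa)$. By ccc and regularity of $\kappa^+$, there is one $\alpha$ such that $g_\alpha\not\le^*\dot x_i$ is forced for all $i$. Then $g_\alpha\not\le^*\dot x$ is forced. Thus $\se=\bb=\kappa^+$ in the final model.

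Suppose that in this model $G$ is reflexive of infinite rank, that $G$ and $H=G^*$ have cardinality $\le\kappa^+$, and that $G\not\cong G\oplus R$. Take independent $h_n\in H$ $(n<\omega)$. By Lemma \ref{small} there are $x_i\in G$ $(i<\kappa)$ for which the sequences $(h_n(x_i))_n$ are distinct. Code $R$ on $\omega$, and $G$ and $H$ on ordinals $\le\kappa^+$. These structures, their pairing and the chosen elements lie in the extension by $\BB_\xi$ for some even $\xi<\kappa^{++}$. Let $b\in\BB_\xi$ be a condition in the generic filter forcing that the pairing is bilinear and that the sequences are distinct.

For $h\in H$ let $\chi(h)\in R$ be given by the average of the names for $h(x_i)$. Each instance of linearity is forced by $b$ for every $i$, and hence for $\chi$. So $\chi\in H^*=G^{**}$. For fixed $x\in G$ the conditions
\[
b\wedge\|\,\forall n\ h_n(x_i)=h_n(x)\,\|\qquad(i<\kappa)
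\]
are pairwise disjoint, so all but countably many are $0$. Therefore $b$ forces $\chi(h_n)\ne h_n(x)$ for some $n$. Thus $\chi$ is not an evaluation, which contradicts reflexivity.
\end{proof}

Theorem \ref{large} bounds both $G$ and $G^*$. We do not know whether ZFC gives a reflexive group $G\not\cong G\oplus\Z$ of cardinality exactly $\se$ when its dual is allowed to be larger.

\end{document}
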